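\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vp}{\varepsilon}
\newcommand{\coo}{c_{00}}

\title[The unconditional subsequence property]{Which rearrangement invariant
spaces have the unconditional subsequence property?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the separable rearrangement invariant spaces $X$ on $[0,1]$ in
which every normalized weakly null sequence has an unconditional subsequence.
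This property fails if and only if the Haar basis of $X$ is conditional, $X$ is
not contained in $L_2$, and the Rademacher functions span $\ell_2$ in $X$. We
also solve the corresponding problem on the half-line.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

A Banach space has the {\em unconditional subsequence property} (USP) if each of
its normalized weakly null sequences has an unconditional subsequence
(cf.~\cite{OZ}). In 1977 B.~Maurey and H.~P.~Rosenthal \cite{MR} found the first
spaces without this property, and they raised the following question.

\begin{enumerate}
\item[(Q1)] Does $L_1[0,1]$ have the USP?
\end{enumerate}

Thirty years later W.~B.~Johnson, B.~Maurey and G.~Schechtman \cite{JMS} showed
that it does not. They constructed a normalized weakly null sequence in $L_1$
such that, for every $\vp>0$, each subsequence has a block basis
$(1+\vp)$-equivalent to the Haar basis. They also gave such an example in a class
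of rearrangement invariant (r.i.) spaces. On the other hand, an r.i.\ space in
which the Haar system is an unconditional basis has the USP, by the selection
principle of Bessaga and Pe\l czy\'nski. These two results leave the following
problem.

\begin{enumerate}
\item[(Q2)] Which r.i.\ spaces have the USP?
\end{enumerate}

\begin{rem}
Only separable spaces are of interest here, since a nonseparable r.i.\ space
contains $\ell_\infty$. If the Haar basis of a separable r.i.\ space on $[0,1]$ is
conditional, then the space does not embed into any space with an unconditional
basis \cite[Section 2.c]{LT}. It is not a UMD space either, so the recent theorem
of J.~Huang and Y.~Zhu \cite{HZ} that UMD spaces have the USP does not apply.
Weaker forms of unconditionality are available. E.~Odell \cite{O} obtained
Schreier unconditional subsequences in every Banach space (see Theorem
\ref{T:odell}). J.~Lopez-Abad and P.~Tradacete \cite[Theorem 5.1]{LaT} obtained
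subsequences of random unconditional divergence in separable r.i.\ spaces with
nontrivial upper Boyd index.
\end{rem}

We are not aware of an earlier answer to (Q2). Ours is the following.

\begin{thm}\label{T:main}
A separable r.i.\ space $X$ on $[0,1]$ fails the USP if and only if all three of
the following conditions hold.
\begin{enumerate}
\item[a)] The Haar basis of $X$ is not unconditional.
\item[b)] $X$ is not contained in $L_2$.
\item[c)] The Rademacher sequence is equivalent in $X$ to the unit vector basis
of $\ell_2$.
\end{enumerate}
\end{thm}

Theorem \ref{T:main} follows at once from the next two results, in which $X$ is
again a separable r.i.\ space on $[0,1]$. A basic sequence $(x_j)$ is
{\em $C$-suppression unconditional} if
$\|\sum_{j\in A}a_jx_j\|\le C\|\sum_j a_jx_j\|$ for all $A\subset\N$ and all
finitely supported $(a_j)$.

\begin{thm}\label{T:pos}
Assume that $X$ fails (b) or fails (c). Then for every $\vp>0$ each normalized
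weakly null sequence in $X$ has a $(2+\vp)$-suppression unconditional
subsequence.
\end{thm}

\begin{thm}\label{T:neg}
Assume that $X$ satisfies (b) and (c). Then $X$ contains a normalized weakly null
sequence such that, for every $\vp>0$, each of its subsequences has a block basis
$(1+\vp)$-equivalent to the Haar basis of $X$.
\end{thm}

The main contribution of this paper is Theorem \ref{T:pos}. Theorem \ref{T:neg} is
proved by the method of \cite{JMS}, which uses the coding of \cite{MR}, and we
claim no novelty for it in the spaces treated in \cite{JMS}. We give a full proof
because the classification needs it under exactly the hypotheses (b) and (c).

For Orlicz spaces the criterion takes an explicit form.

\begin{cor}\label{C:orlicz}
Let $M$ be a finite valued Orlicz function, and let $H_M$ be the closure of
$L_\infty$ in $L_M[0,1]$. Then $H_M$ fails the USP if and only if $L_M$ is not
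reflexive,
\[
\liminf_{t\to\infty}\frac{M(t)}{t^2}=0,\quad\text{and}\quad
\limsup_{t\to\infty}\frac{\log M(t)}{t^2}<\infty.
\]
\end{cor}

Indeed, these are the conditions (a), (b) and (c) for $H_M$; see \cite[Sections
2.b and 2.c]{LT} and (F4) below. For example, $H_M$ has the USP if
$M(t)=e^{t^\alpha}-1$ with $\alpha\ge1$, although its Haar basis is conditional. A
piecewise linear $M$ whose slopes and break points grow fast enough gives a space
which satisfies (a) and (b) and still has the USP.

Theorem \ref{T:pos} is proved in two stages. In Section \ref{S:2} we show that,
under either hypothesis, the large values of a weakly null sequence contribute
little to the $L_1$-norm of its linear combinations, when compared with their norm
in $X$. In Section \ref{S:3} we deduce that a tail of the sequence is close in
$L_1$ to a conditionally independent sequence. Comparisons of this kind go back to
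D.~Aldous \cite{Al}. Closeness in $L_1$ does not control the norm of $X$, but it
does control $\int_0^t f^*$ for $t$ bounded away from $0$. We therefore use a
different approximation for each range of $t$. Section \ref{S:4} contains the
proof of Theorem \ref{T:neg}, and Section \ref{S:5} treats r.i.\ spaces on
$(0,\infty)$.

We close the introduction with notation and standard facts, for which we refer to
\cite[Sections 2.a--2.c]{LT}. Scalars are real. Until Section \ref{S:5}, $X$ is a
separable r.i.\ space on $[0,1]$ with $\|1\|_X=1$, so that
$\|f\|_1\le\|f\|_X\le\|f\|_\infty$. Simple functions are dense in $X$, the
functionals on $X$ are given by integrable functions, and
$\varphi(t)=\|\chi_{[0,t]}\|_X$ tends to $0$ as $t\to0$.

For a random variable $f$ on any probability space, let $f^*$ be the decreasing
rearrangement of $|f|$, and put
\[
\|f\|_X=\sup_{M>0}\|\min(f^*,M)\|_X\in[0,\infty],\qquad
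K(t,f)=\int_0^t f^*(s)\,ds .
\]
The first expression is the norm of the K\"othe bidual, and it extends the norm of
$X$.

\begin{enumerate}
\item[(F1)] $K(t,\cdot)$ is subadditive, is not increased by conditional
expectations, and satisfies $K(t,f)\le\min(\|f\|_1,t\|f\|_\infty)$. We have
$K(t,f)\le K(t,g)$ for all $t$ if and only if $\int(|f|-u)_+\le\int(|g|-u)_+$ for
all $u>0$. In that case $\|f\|_X\le\|g\|_X$.
\item[(F2)] $K(t,f)\le\|f\|_X\,t/\varphi(t)$, and $t/\varphi(t)\to0$ as $t\to0$
unless $X=L_1$.
\item[(F3)] If $C\ge1$ and $\PP(|f|>u)\le C\,\PP(|g|>u)$ for all $u>0$, then
$\|f\|_X\le C\|g\|_X$. If $f_n\to f$ in distribution, then
$\|f\|_X\le\liminf\|f_n\|_X$.
\item[(F4)] Let $\gamma$ be a standard Gaussian variable. Condition (c) holds if
and only if $\|\gamma\|_X<\infty$ \cite{RS}. In that case there is a constant
$C_X$ such that $\|f\|_X\le C_X$ whenever $\PP(|f|>u)\le2e^{-u^2/4}$ for all
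$u>0$.
\end{enumerate}

The hypothesis of Theorem \ref{T:pos} can thus be written as
\begin{equation}
X\subset L_2\quad\text{or}\quad\|\gamma\|_X=\infty. \tag{H}
\end{equation}
We write $\cD_p$ for the algebra generated by the dyadic intervals of length
$2^{-p}$, and $(r_i)$ for a sequence of independent symmetric signs. For
$L\subset\N$, $\coo(L)$ is the space of finitely supported sequences whose support
lies in $L$.

\section{Conditions on the space which make large values negligible}\label{S:2}

\begin{defn}
A sequence $(f_n)$ is a {\em Haar block sequence} if there are integers
$0\le p_0<p_1<\cdots$ such that $f_n$ is $\cD_{p_n}$-measurable and
$\E(f_n|\cD_{p_{n-1}})=0$ for all $n$. For such a sequence we write
$S(a)=\sum a_nf_n$.
\end{defn}

Haar block sequences are martingale difference sequences, and their subsequences
are again Haar block sequences. Every normalized weakly null sequence in $X$ has a
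subsequence which is an arbitrarily small perturbation of a normalized Haar block
sequence. A weakly null sequence in $X$ is weakly null in $L_1$, and hence
uniformly integrable.

We start with a known estimate (cf.~\cite{AF}).

\begin{lem}\label{L:lower}
Let $(f_n)$ be a weakly null Haar block sequence in $X$ with $\inf\|f_n\|_1>0$.
Then there is a constant $C_1$ such that $\|a\|_2\le C_1\|S(a)\|_X$ for all
$a\in\coo$.
\end{lem}

\begin{proof}
By uniform integrability there is $c>0$ with $\PP(|f_n|\ge c)\ge c$ for all $n$.
The function $\sum a_n^2\chi_{\{|f_n|\ge c\}}$ is at most $\|a\|_2^2$ and has mean
at least $c\|a\|_2^2$. It is therefore at least $c\|a\|_2^2/2$ with probability at
least $c/2$. Now apply Burkholder's inequality \cite{Bu}
\[
\lambda\,\PP\Big(\Big(\sum a_n^2f_n^2\Big)^{1/2}\ge\lambda\Big)\le3\|S(a)\|_1
\]
with $\lambda=(c^3/2)^{1/2}\|a\|_2$.
\end{proof}

The goal of this section is the following statement.

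\begin{pro}\label{P:tails}
Assume (H). Let $(f_n)$ be a weakly null Haar block sequence in $X$ with
$\inf\|f_n\|_1>0$, and let $\eta>0$. Then there are $M>0$ and an infinite
$L\subset\N$ such that
\begin{equation}\label{E:tails}
\E\Big(\sum a_n^2f_n^2\chi_{\{|f_n|>M\}}\Big)^{1/2}\le\eta\|S(a)\|_X
\quad\text{for all }a\in\coo(L).
\end{equation}
\end{pro}

The case $\|\gamma\|_X=\infty$ needs some preparation. The reason behind it is
that a sum of many small independent terms has tails at least as heavy as Gaussian
ones.

\begin{lem}\label{L:gauss}
Let $Z_1,\dots,Z_n$ be independent and symmetric with $|Z_i|\le1$. Put
$v_i=\E Z_i^2$, and assume that $\sum v_i\le1$. Then for $u\ge0$
\[
\PP\Big(\Big|\sum Z_i\Big|>u\Big)\ge\frac1{30}\,
\PP\Big(\Big|\sum\sqrt{v_i}\,r_i\Big|>u+1\Big).
\]
\end{lem}

\begin{proof}
Let $\Phi(y)=(|y|-u)_+^3$. For fixed $y$ put
$\psi(s)=\frac12\big(\Phi(y+\sqrt s)+\Phi(y-\sqrt s)\big)$. Since $\Phi''$ is
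convex,
\[
\psi'(s)=\frac14\int_{-1}^1\Phi''(y+\theta\sqrt s)\,d\theta
\]
is nondecreasing. Jensen's inequality gives
\[
\E\Phi(y+Z_i)=\E\psi(Z_i^2)\ge\psi(v_i)=\E\Phi(y+\sqrt{v_i}\,r_i).
\]
Put $W_j=\sum_{i\le j}Z_i$. Replacing the $Z_i$ one at a time, we obtain
\[
\E\Phi(W_n)\ge\E\Phi\Big(\sum\sqrt{v_i}\,r_i\Big)
\ge\PP\Big(\Big|\sum\sqrt{v_i}\,r_i\Big|>u+1\Big).
\]
Let $\nu$ be the first $j$ with $|W_j|>u$. On $\{\nu=j\}$ we have
$(|W_n|-u)_+\le1+|W_n-W_j|$. The difference $W_n-W_j$ is independent of this
event, and its fourth moment is at most $4$. By L\'evy's inequality,
\[
\E\Phi(W_n)\le(1+\sqrt2)^3\,\PP(\nu\le n)\le30\,\PP(|W_n|>u).\qedhere
\]
\end{proof}

\begin{lem}\label{L:dom}
Assume that $\|\gamma\|_X=\infty$. Let $(\xi_i)$ be integrable random variables
which, conditionally on a $\sigma$-algebra $\cT$, are independent, identically
distributed and of mean zero. Then for every $\eta>0$ there is $\delta(\eta)>0$
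such that for $a\in\coo$
\[
\|a\|_\infty\le\delta(\eta)\ \text{ and }\ \Big\|\sum a_i\xi_i\Big\|_X\le1
\quad\text{imply}\quad\E\Big(\sum a_i^2\xi_i^2\Big)^{1/2}\le\eta.
\]
\end{lem}

\begin{proof}
Suppose not. Then there are vectors $a=a^{(k)}$ with $\|a^{(k)}\|_\infty\to0$ and
$\|\sum a_i\xi_i\|_X\le1$ for which $Q=(\sum a_i^2\xi_i^2)^{1/2}$ satisfies
$\E Q>\eta$. We suppress the index $k$.

Take $(r_i)$ independent of all other variables, and put $Y=\sum a_ir_i\xi_i$. Let
$(\xi_i')$ be a conditionally independent copy of $(\xi_i)$ given $\cT$. Then $Y$
is a conditional expectation of $\sum a_ir_i(\xi_i-\xi_i')$, which is distributed
as $\sum a_i(\xi_i-\xi_i')$. Hence $\|Y\|_X\le2$. Khintchine's inequality gives
$Q\le\sqrt2\,\E(|Y|\mid\xi_1,\xi_2,\dots)$, so $\|Q\|_X\le3$. Put
$\lambda=\eta/2$. Then
\[
\lambda<K\big(\PP(Q>\lambda),Q\big).
\]
As $X\ne L_1$, (F2) provides $\kappa\in(0,1)$, independent of $k$, with
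$\PP(Q>\lambda)\ge2\kappa$.

Put $U_i=\min(|a_i\xi_i|/\lambda,1)$, $v_i=\E(U_i^2|\cT)$ and $v=\sum v_i$. If
$Q>\lambda$, then $\sum U_i^2\ge1$. Thus $\PP(Q>\lambda|\cT)\le\min(v,1)$, and the
event $D=\{v\ge\kappa\}$ has probability at least $\kappa$. Define
\[
Z_i=\chi_D\sqrt{\kappa/v}\;U_ir_i,\qquad W=\sum Z_i .
\]
We have $|Z_i|\le|a_i\xi_i|/\lambda$. The contraction principle, applied to the
signs $r_i$, and (F1) give $\|W\|_X\le2/\lambda$.

Conditionally on $\cT$, the $Z_i$ are independent, symmetric and bounded by $1$.
On $D$ their conditional variances add up to $\kappa$. Each of these variances is
at most
\[
\E\big(\min(\|a\|_\infty^2\xi_1^2/\lambda^2,1)\,\big|\,\cT\big),
\]
which tends to $0$ almost surely as $k\to\infty$. We apply Lemma \ref{L:gauss} and
the Berry--Esseen theorem conditionally on $\cT$, and integrate over $D$. This
yields
\[
\liminf_{k\to\infty}\PP(|W|>u)\ge\frac{\kappa}{30}\,
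\PP(\sqrt\kappa\,|\gamma|>u+1)\quad\text{for all }u\ge0.
\]
Since $\E W^2\le1$, a subsequence of the $W$'s converges in distribution. The limit
satisfies the same lower bound on its tails, and by (F3) it has finite norm. Using
(F3) again we get $\|(\sqrt\kappa\,|\gamma|-1)_+\|_X<\infty$. This contradicts
$\|\gamma\|_X=\infty$.
\end{proof}

Lemma \ref{L:dom} is a {\em strong domination} statement in the sense of
Th.~Schlumprecht \cite[Section 2]{Sch}. To transfer it from a limit sequence to a
subsequence of $(f_n)$ we use his method: the coefficients are split into levels
according to their size, and each level is treated with the following theorem.

\begin{thm}[{\cite{O}, see also \cite[Theorem 3]{DOSZ}}]\label{T:odell}
Every seminormalized weakly null sequence in a Banach space has a subsequence
$(x_n)$ such that $\|\sum_{n\in F}a_nx_n\|\le3\|\sum a_nx_n\|$ whenever
$a\in\coo$ and $\#F\le\min F$.
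\end{thm}

\begin{proof}[Proof of Proposition \ref{P:tails}]
We may assume that $\|f_n\|_X\le1$. Let $C_1$ be as in Lemma \ref{L:lower}. It is
enough to prove \eqref{E:tails} with $\eta$ replaced by a fixed multiple of $\eta$.

\medskip\noindent{\em Case 1: $X\subset L_2$.}
Then $B=\sup\|f_n\|_2$ is finite. Passing to a subsequence, we may assume that
$\beta_m=\lim_n\E f_n^2\chi_{\{m<|f_n|\le m+1\}}$ exists for every $m\in\N$. Since
$\sum\beta_m\le B^2$, there is $M\in\N$ with $\sum_{m\ge M}\beta_m<\eta^2$. Choose
integers $M_j>M$ with $B^2/M_j\le2^{-j}\eta$. Then choose
$L=\{n_1<n_2<\cdots\}$ so that
\[
\E f_{n_j}^2\chi_{\{M<|f_{n_j}|\le M_j\}}<\eta^2 .
\]
Note that $\E|f_{n_j}|\chi_{\{|f_{n_j}|>M_j\}}\le2^{-j}\eta$. The left side of
\eqref{E:tails} is therefore at most
$\eta\|a\|_2+\eta\|a\|_\infty\le2C_1\eta\|S(a)\|_X$.

\medskip\noindent{\em Case 2: $\|\gamma\|_X=\infty$.}
After passing to a subsequence, $(f_n)$ satisfies the conclusion of Theorem
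\ref{T:odell}. By tightness, Ramsey's theorem and diagonalization we may also
assume that, for each $k$, the distribution of $(f_{n_1},\dots,f_{n_k})$ converges
when $n_1<\dots<n_k$ and $n_1\to\infty$.

The limits are the finite dimensional distributions of a sequence $(\xi_i)$, all of
whose subsequences have the same distribution. By the theorem of de Finetti and
Ryll-Nardzewski \cite[Theorem 1.1]{Ka}, the $\xi_i$ are conditionally independent
and identically distributed given their tail $\sigma$-algebra $\cT$. By uniform
integrability they are integrable and form a martingale difference sequence. Hence
$\E(\xi_1|\cT)=\lim_k\E(\xi_{k+1}|\xi_1,\dots,\xi_k)=0$, and Lemma \ref{L:dom}
applies.

\medskip\noindent{\bf Claim.} For $\theta>0$ and $k\in\N$ there is $n(k,\theta)$
with the following property. If $b$ has at most $k$ nonzero coordinates, all with
index at least $n(k,\theta)$, and if $\|b\|_\infty\le\delta(\theta)$ and
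$\|S(b)\|_X\le1$, then $\E(\sum b_n^2f_n^2)^{1/2}\le2\theta$.

\medskip
If this fails, there are counterexamples whose supports tend to infinity and whose
$k$ coefficients converge, say to $b_1,\dots,b_k$. By (F3) we have
$\|\sum b_i\xi_i\|_X\le1$. By uniform integrability,
$\E(\sum b_i^2\xi_i^2)^{1/2}\ge2\theta$. This contradicts Lemma \ref{L:dom} and
proves the claim.

For $l\ge1$ put $\eta_l=2^{-l}\eta$. Choose a decreasing sequence $(\delta_l)$ with
$0<\delta_l\le\min(\delta(\eta_l),\eta_l/l)$, and put
$k_l=\lceil C_1^2/\delta_{l+1}^2\rceil$ for $l\ge0$. Choose
$L=\{n_1<n_2<\cdots\}$ with $n_l\ge\max(k_l,n(k_l,\eta_l))$. Finally, choose $M$
so that
\[
k_0C_1\sup_n\E|f_n|\chi_{\{|f_n|>M\}}\le\eta .
\]
Let $a\in\coo(L)$ with $\|S(a)\|_X=1/3$. Then $\|a\|_2\le C_1$. Consider the sets
\[
F_0=\{n:|a_n|>\delta_1\},\qquad
F_l=\{n:\delta_{l+1}<|a_n|\le\delta_l\}\quad(l\ge1).
\]
We have $\#F_l\le k_l$ for all $l\ge0$. The left side of \eqref{E:tails} is
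subadditive in $a$, so we may estimate these sets separately.

The set $F_0$ contributes at most $\eta$, by the choice of $M$. Let $l\ge1$. Fewer
than $l$ elements of $F_l$ are smaller than $n_l$, and they contribute at most
$l\delta_l\le\eta_l$. Let $b$ be the restriction of $a$ to the rest of $F_l$. Then
$\|S(b)\|_X\le1$ by Theorem \ref{T:odell}, so $b$ contributes at most $2\eta_l$ by
the claim. The total is at most $4\eta=12\eta\|S(a)\|_X$.
\end{proof}

\section{Proof of Theorem \ref{T:pos}}\label{S:3}

We will use the following inequality. There is an absolute constant $C_0$ such
that, for every finite sequence $(u_j)$ of integrable variables adapted to a
filtration $(\cG_j)$,
\begin{equation}\label{E:DL}
\E\Big|\sum\big(u_j-\E(u_j|\cG_{j-1})\big)\Big|
\le C_0\,\E\Big(\sum u_j^2\Big)^{1/2}.
\end{equation}
It follows from Davis's inequality $\E|\sum d_j|\le C\,\E(\sum d_j^2)^{1/2}$ for
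martingale differences \cite{Da}, together with L\'epingle's inequality
$\E(\sum\E(u_j|\cG_{j-1})^2)^{1/2}\le2\,\E(\sum u_j^2)^{1/2}$ \cite{Le}.

\begin{lem}\label{L:couple}
Assume (H). Let $(f_n)$ be a weakly null Haar block sequence in $X$, let
$L_0\subset\N$ be infinite, and let $p\in\N$ and $\eta>0$. Then there are an
infinite $L\subset L_0$, an integer $q\ge p$, and bounded random variables
$(\zeta_n)_{n\in L}$ on $[0,1]\times[0,1]^\N$ such that:
\begin{enumerate}
\item[i)] conditionally on $\cD_q$, the $\zeta_n$ are independent and have mean
zero;
\item[ii)] $\|\sum a_n(f_n-\zeta_n)\|_1\le\eta\,(\|S(a)\|_X+\|a\|_\infty)$ for all
$a\in\coo(L)$.
\end{enumerate}
Here $f_n$ and $\cD_q$ refer to the first coordinate.
\end{lem}

\begin{proof}
If $\liminf_{n\in L_0}\|f_n\|_1=0$, take $\zeta_n=0$ and choose $L$ with
$\sum_{n\in L}\|f_n\|_1\le\eta$. Otherwise we may assume that $L_0=\N$ and
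$\inf\|f_n\|_1>0$. Let $C_1$ be as in Lemma \ref{L:lower}, and let $M$ and $L$ be
given by Proposition \ref{P:tails}.

Put $u_n=f_n\chi_{\{|f_n|>M\}}$. Fix a finite $\eta$-net $V$ of $[-M,M]$, and let
$y_n$ be a $V$-valued function of $f_n$ with $|f_n-u_n-y_n|\le\eta$. Shrinking $L$,
we may assume that for each $v\in V$ the functions $\chi_{\{y_n=v\}}$, $n\in L$,
converge weakly in $L_2$ to some $\pi_v$. Put $\beta=\eta^2/M^2$. Choose $q\ge p$
such that
\[
\sum_{v\in V}\|\pi_v-\E(\pi_v|\cD_s)\|_1\le\beta\quad\text{for all }s\ge q.
\]
The functions $\rho(v)=\E(\pi_v|\cD_q)$ define a $\cD_q$-measurable random
probability $\rho$ on $V$.

Each $\cD_s$ is finite. We can therefore choose $n_1<n_2<\cdots$ in $L$ and
$q=s_0<s_1<\cdots$ so that $f_{n_j}$ is $\cD_{s_j}$-measurable,
$\E(f_{n_j}|\cD_{s_{j-1}})=0$, and
\[
\sum_{v\in V}\big\|\E\big(\chi_{\{y_{n_j}=v\}}-\pi_v\,\big|\,\cD_{s_{j-1}}\big)
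\big\|_1\le\beta .
\]
We replace $L$ by $\{n_1,n_2,\dots\}$. The conditional distribution $\mu_j$ of
$y_{n_j}$ given $\cD_{s_{j-1}}$ then satisfies
$\sum_v\|\mu_j(v)-\rho(v)\|_1\le3\beta$.

Let $\omega_1,\omega_2,\dots$ be the coordinates of $[0,1]^\N$, and let $\cG_j$ be
generated by $\cD_{s_j}$ and $\omega_1,\dots,\omega_j$. On each atom of
$\cD_{s_{j-1}}$ take a maximal coupling of $\mu_j$ and $\rho$. Use $\omega_j$ to
draw $z_j$ from the law of the second component of this coupling, given that the
first component equals $y_{n_j}$. Then $z_j$ is $\cG_j$-measurable, its conditional
distribution given $\cG_{j-1}$ is $\rho$, and
$\PP(z_j\ne y_{n_j})\le3\beta/2$. Since $\rho$ is $\cD_q$-measurable, the $z_j$ are
conditionally independent given $\cD_q$. So (i) holds for
\[
\zeta_{n_j}=z_j-\E(z_j|\cD_q)=z_j-\E(z_j|\cG_{j-1}).
\]
Put $w_j=f_{n_j}-u_{n_j}-z_j$. Then $\|w_j\|_2\le\eta+2M\sqrt{3\beta/2}\le4\eta$.
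Since $\E(f_{n_j}|\cG_{j-1})=0$,
\[
f_{n_j}-\zeta_{n_j}=\big(u_{n_j}-\E(u_{n_j}|\cG_{j-1})\big)
+\big(w_j-\E(w_j|\cG_{j-1})\big).
\]
We estimate the first terms by \eqref{E:DL} and \eqref{E:tails}, and the second
terms by orthogonality. For $a\in\coo(L)$ this gives
\[
\Big\|\sum a_n(f_n-\zeta_n)\Big\|_1\le C_0\eta\|S(a)\|_X+4\eta\|a\|_2
\le(C_0+4C_1)\eta\|S(a)\|_X .
\]
The constants $C_0$ and $C_1$ do not depend on $\eta$, so the lemma follows.
\end{proof}

The next proposition is stated in a form which will also serve in Section
\ref{S:5}.

\begin{pro}\label{P:K}
Assume (H). Let $x_1$ be a dyadic step function, let $(f_n)$ be a weakly null Haar
block sequence in $X$, and let $\vp>0$. Then there are a subsequence
$(x_j)_{j\ge2}$ of $(f_n)$ and a nonincreasing function $e\ge0$ on $(0,1]$ with
$\|e\|_X\le\vp$ which have the following property. Let $a\in\coo$ and
$A\subset\N$, and put $S=\sum a_jx_j$ and $S_A=\sum_{j\in A}a_jx_j$. If
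$\|a\|_\infty$, $\|S\|_X$ and $\|S_A\|_X$ are at most $1$, then
\begin{equation}\label{E:K}
K(t,S_A)\le2K(t,S)+K(t,e)\quad\text{for all }0<t\le1 .
\end{equation}
\end{pro}

\begin{proof}
Put $\tau_1=1$, $B_1=0$ and $L_0=\N$. Suppose that $x_1,\dots,x_j$, $\tau_j$ and
$L_{j-1}$ have been chosen. Put $B_{j+1}=\sum_{i\le j}\|x_i\|_\infty$. Choose
$0<\tau_{j+1}<\tau_j/2$, and then $\eta_j>0$, so that
\[
3B_{j+1}\varphi(\tau_{j+1})\le2^{-j-1}\vp,\qquad
9\eta_j/\tau_{j+1}\le2^{-j-1}\vp .
\]
Choose $p(j)$ so that $x_1,\dots,x_j$ are $\cD_{p(j)}$-measurable. Lemma
\ref{L:couple}, applied to $L_{j-1}$, $p(j)$ and $\eta_j$, gives an infinite
$L_j\subset L_{j-1}$, an integer $q(j)\ge p(j)$, and variables $\zeta_n^{(j)}$.
After removing finitely many elements we have $\min L_j>\min L_{j-1}$, and
$\E(f_n|\cD_{p(j)})=0$ for $n\in L_j$. Put $x_{j+1}=f_{\min L_j}$. This completes
the recursion. The function
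\[
e=\sum_{j\ge2}3B_j\chi_{(0,\tau_j]}
+\sum_{j\ge1}\frac{9\eta_j}{\tau_{j+1}}\chi_{(0,\tau_{j+1}]}
\]
satisfies $\|e\|_X\le\vp$.

Fix $t$, and let $j$ be such that $\tau_{j+1}<t\le\tau_j$. Write
\[
S=H+a_jx_j+T,\qquad H=\sum_{i<j}a_ix_i,\qquad T=\sum_{i>j}a_ix_i,
\]
and define $H_A$ and $T_A$ by summing only over $i\in A$. Both $K(t,H)$ and
$K(t,H_A)$ are at most $tB_j$. Since $T=S-\E(S|\cD_{p(j)})$, we have
$\|T\|_X\le2$, and in the same way $\|T_A\|_X\le2$.

Every $x_i$ with $i>j$ is of the form $f_n$ with $n\in L_j$. Let $T'$ and $T_A'$ be
obtained from $T$ and $T_A$ by replacing each such $f_n$ by $\zeta^{(j)}_n$. Then
\[
\|T-T'\|_1\le3\eta_j,\qquad\|T_A-T'_A\|_1\le3\eta_j .
\]
In particular, $R=a_jx_j+T'$ satisfies $K(t,R)\le K(t,S)+tB_j+3\eta_j$.

The function $x_j$ is $\cD_{q(j)}$-measurable. By (i) of Lemma \ref{L:couple}, both
$a_jx_j$ and $a_jx_j+T_A'$ are conditional expectations of $R$. Hence
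\[
K(t,a_jx_j+T_A')\le K(t,R)\quad\text{and}\quad K(t,T_A')\le2K(t,R).
\]
We use the first inequality if $j\in A$ and the second if $j\notin A$. In both
cases
\[
K(t,S_A)\le2K(t,R)+tB_j+3\eta_j\le2K(t,S)+3tB_j+9\eta_j .
\]
Finally, $3tB_j+9\eta_j\le K(t,e)$, because $\tau_{j+1}<t\le\tau_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pos}]
By perturbation it suffices to consider a normalized weakly null Haar block
sequence $(f_n)$. Apply Proposition \ref{P:K} to $x_1=f_1$ and $(f_n)_{n\ge2}$,
with $\vp<1$. The sequence $(x_j)$ is normalized and monotone, so
$\|a\|_\infty\le2\|S\|_X$.

If $\|S_A\|_X\le2\|S\|_X$, there is nothing to prove. Otherwise we normalize so
that $\|S_A\|_X=1$. Then \eqref{E:K} applies, and it says that
$K(t,S_A)\le K(t,2S^*+e)$ for all $t$. By (F1), $1\le2\|S\|_X+\vp$. Thus $(x_j)$ is
$2/(1-\vp)$-suppression unconditional.
\end{proof}

\section{Proof of Theorem \ref{T:neg}}\label{S:4}

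Throughout this section $X\not\subset L_2$ and $\|\gamma\|_X<\infty$. We first
choose the building blocks of the sequence. The factors $l$ in (i) below are needed
only in Section \ref{S:5}.

\begin{lem}\label{L:blocks}
There are symmetric simple random variables $\xi_k$, with $s_k=\|\xi_k\|_2\ge1$,
and integers $N_k\ge1$ such that the following holds for all $k$.
\begin{enumerate}
\item[i)] $\sum_{l>k}l\,\|\xi_l\|_X\le2^{-k}N_k^{-1/2}$.
\item[ii)] $\sum_{l<k}\|\xi_l\|_\infty\le2^{-k}s_k$.
\item[iii)] Let $g$ be the sum of $N_k$ independent copies of $\xi_k$, divided by
$s_k\sqrt{N_k}$. Then $\E g^4\le4$. Moreover $|g|=g'+g''$, where $g',g''\ge0$,
$\|g''\|_X\le2^{-k}$, and $\PP(g'>u)\le2e^{-u^2/4}$ for all $u>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X\not\subset L_2$, the ratio $\|f\|_2/\|f\|_X$ is unbounded on the simple
functions. So, once $\xi_l$ and $N_l$ are chosen for $l<k$, there is a symmetric
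simple $\xi_k$ which satisfies $s_k\ge1$, condition (ii), and
\[
k\|\xi_k\|_X\le2^{-k}2^{-l}N_l^{-1/2}\quad\text{for all }l<k.
\]
These inequalities imply (i).

It remains to choose $N=N_k$. Put $b=\|\xi_k\|_\infty/s_k\ge1$. If $N\ge b^2$, then
$\E g^4\le3+b^2/N\le4$. By Bernstein's inequality,
\[
\PP(|g|>u)\le2e^{-u^2/4}\quad\text{for }0<u\le\sqrt N/b .
\]
Let $g'=|g|\chi_{\{|g|\le\sqrt N/b\}}$ and $g''=|g|-g'$. Then $g'$ has the required
tails. Since $|g|\le b\sqrt N$,
\[
\|g''\|_X\le2b\sqrt N\,\varphi\big(e^{-N/(4b^2)}\big).
\]
Now observe that $\liminf_{t\to0}\varphi(t)\sqrt{\log(1/t)}=0$. Otherwise every
$f\in X$ would satisfy $f^*(t)\le\|f\|_X/\varphi(t)=O(\sqrt{\log(1/t)})$ near $0$,
and $X$ would be contained in $L_2$. Taking $N=\lceil4b^2\log(1/t)\rceil$ for a
suitable small $t$, we obtain $N\ge b^2$ and $\|g''\|_X\le2^{-k}$.
\end{proof}

On $\Omega=[0,1]$ take jointly independent variables $\xi_{k,n}$ ($1\le k\le n$)
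and $\theta_n$ ($n\ge1$), where $\xi_{k,n}$ is distributed as $\xi_k$ and
$\theta_n$ is a symmetric sign. Let $\cF_n$ be the finite algebra generated by the
$\theta_i$ and $\xi_{k,i}$ with $k\le i\le n$, and let $\cF_0$ be trivial. List the
sets of $\bigcup_n\cF_n$ as a sequence $(E_k)$ in which each set occurs infinitely
often, with $E_1=\Omega$ and $E_k\in\cF_{k-1}$. Define
\begin{equation}\label{E:fn}
f_n=\sum_{k=1}^n\chi_{E_k}\xi_{k,n}.
\end{equation}
Since $\E(f_n|\xi_{1,n})=\xi_{1,n}$, we have
\[
0<\|\xi_1\|_X\le\|f_n\|_X\le\sum_k\|\xi_k\|_X<\infty.
\]
For fixed $k$ the sequence $(\chi_{E_k}\xi_{k,n})_{n\ge k}$ is uniformly bounded
and orthogonal, hence weakly null in $X$. As $\sum_k\|\xi_k\|_X<\infty$, the
sequence $(f_n)$ is weakly null too.

Let $B\subset[k,\infty)$ be a set of $N_k$ integers, and put
\[
y_{k,B}=\frac1{s_k\sqrt{N_k}}\sum_{n\in B}f_n,\qquad
g_{k,B}=\frac1{s_k\sqrt{N_k}}\sum_{n\in B}\xi_{k,n}.
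\]
Then
\begin{equation}\label{E:block}
\|y_{k,B}-\chi_{E_k}g_{k,B}\|_X\le(C_X+1)2^{-k}.
\end{equation}
Indeed, for $l<k$, Hoeffding's inequality and (F4) give
$\|\sum_{n\in B}\xi_{l,n}\|_X\le C_X\sqrt{N_k}\,\|\xi_l\|_\infty$. By (ii) of Lemma
\ref{L:blocks}, these components contribute at most $C_X2^{-k}$ in total. By (i)
and the triangle inequality, the components with $l>k$ contribute at most $2^{-k}$.

\begin{lem}\label{L:sign}
Let $L\subset\N$ be infinite, $p\ge0$, $E\in\cF_p$ and $\vp>0$. Then there are
$q>p$, a vector $y\in\operatorname{span}\{f_n:n\in L,\ p<n\le q\}$, and an
$\cF_q$-measurable symmetric sign $r$ independent of $\cF_p$, such that
$\|y-\chi_Er\|_X<\vp$.
\end{lem}

\begin{proof}
Fix a large $m\in\N$, and put $\delta=m^{-1/3}$. We choose $k_1<\dots<k_m$ and
successive subsets $B_1<\dots<B_m$ of $L\cap(p,\infty)$ recursively, writing
$g_j=g_{k_j,B_j}$ and $W_j=\delta(g_1+\dots+g_j)$. At step $j$ the event
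\[
A_j=\{|W_i|<1\text{ for all }i<j\}
\]
has already been determined, and it belongs to $\bigcup_n\cF_n$. Choose $k_j$ with
$E_{k_j}=E\cap A_j$. Then choose $B_j$ with $\#B_j=N_{k_j}$ and $\min B_j\ge k_j$.

Put $q=\max B_m$ and
\[
y=\delta\sum_{j=1}^my_{k_j,B_j},\qquad W=\delta\sum_{j=1}^m\chi_{A_j}g_j .
\]
By \eqref{E:block}, $\|y-\chi_EW\|_X\le\delta(C_X+1)$.

The $g_j$ are independent and symmetric, and $W$ is the random walk $(W_j)$ stopped
when it leaves $(-1,1)$, or else at time $m$. So $W$ is symmetric and independent
of $\cF_p$. Let $r$ be the sign of $W$ where $W\ne0$, and let $r=\theta_q$ where
$W=0$. Then $r$ is an $\cF_q$-measurable symmetric sign independent of $\cF_p$, and
\[
|W-r|\le\delta\max_{j\le m}|g_j|+\chi_{\{|W_m|<1\}} .
\]
We have $\E g_j^2=1$, $\E g_j^4\le4$ and $\delta\sqrt m=m^{1/6}$. The Berry--Esseen
theorem therefore gives $\PP(|W_m|<1)\le Cm^{-1/6}$, with an absolute constant $C$.

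Decompose $|g_j|=g_j'+g_j''$ as in Lemma \ref{L:blocks}. Then
$\sum_j\|g_j''\|_X\le1$, and
\[
\PP\big(\max_jg_j'>u+2\sqrt{\log m}\big)\le2e^{-u^2/4}\quad\text{for }u>0 .
\]
By (F4), $\|\max_j|g_j|\|_X\le2\sqrt{\log m}+C_X+1$. Altogether,
\[
\|y-\chi_Er\|_X\le m^{-1/3}\big(2\sqrt{\log m}+2C_X+2\big)+\varphi(Cm^{-1/6}),
\]
and this is less than $\vp$ for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:neg}]
Let $(h_i)_{i\ge0}$ be the Haar basis, with $h_0=1$ and $\|h_i\|_\infty=1$. Fix an
infinite $L\subset\N$ and numbers $\vp_i>0$. Lemma \ref{L:sign}, with $E=\Omega$,
gives a block $y_0$ of $(f_n)_{n\in L}$ and a sign $r_0$ with
$\|y_0-r_0\|_X<\vp_0$. Put $\tilde h_0=1$.

Suppose that $y_0,\dots,y_{i-1}$ and $\tilde h_0,\dots,\tilde h_{i-1}$ have been
defined, and that $(\tilde h_j)_{j<i}$ has the same joint distribution as
$(h_j)_{j<i}$. Choose $p$ beyond the supports of these blocks, and so large that
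$r_0$ and the $\tilde h_j$ are $\cF_p$-measurable. The support of $h_i$ is an atom
of the algebra generated by $(h_j)_{j<i}$. Let $E$ be the corresponding atom for
$(\tilde h_j)_{j<i}$. Lemma \ref{L:sign} gives a further block $y_i$ and a sign $r$
with $\|y_i-\chi_Er\|_X<\vp_i$. Put $\tilde h_i=\chi_Err_0$. The product $rr_0$ is
a symmetric sign independent of $\cF_p$, so $(\tilde h_j)_{j\le i}$ is distributed
as $(h_j)_{j\le i}$.

We obtain a block basis $(y_i)$ with $\|y_i-r_0\tilde h_i\|_X<\vp_i$ for all $i$.
Since $|r_0|=1$, the sequence $(r_0\tilde h_i)$ is isometrically equivalent to
$(h_i)$. If the $\vp_i$ are small enough, then $(y_i)$ is $(1+\vp)$-equivalent to
$(h_i)$. Hence $(f_n/\|f_n\|_X)$ has the required properties.
\end{proof}

\section{Rearrangement invariant spaces on the half-line}\label{S:5}

Let $Y$ be a separable r.i.\ space on $(0,\infty)$ with $\|\chi_{[0,1]}\|_Y=1$, and
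let $X$ be its restriction to $[0,1]$. Only the analogue of condition (a) involves
the behavior of $Y$ at infinity.

\begin{thm}\label{T:line}
The space $Y$ fails the USP if and only if $X$ satisfies (b) and (c), and the Haar
systems of the intervals $[0,2^m]$, $m\in\N$, are not uniformly unconditional in
$Y$. If $X$ satisfies (H), then for every $\vp>0$ each normalized weakly null
sequence in $Y$ has a $(2+\vp)$-suppression unconditional subsequence.
\end{thm}

\begin{proof}
Let $P_p$ be the operator which averages over the dyadic intervals of length
$2^{-p}$ in $[0,2^p]$ and vanishes outside $[0,2^p]$. These finite rank
contractions converge strongly to the identity, and $P_pP_q=P_{\min(p,q)}$. For the
positive assertions it is therefore enough to consider normalized weakly null
sequences with $f_n=(P_{p_n}-P_{p_{n-1}})f_n$, where $0\le p_0<p_1<\cdots$. Such a
sequence is monotone basic.

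\medskip\noindent{\em Case 1: The Haar systems are uniformly unconditional.}
Put $I_1=(0,2^{p_1}]$, and $I_n=(2^{p_{n-1}},2^{p_n}]$ for $n\ge2$. Write
$f_n=f_n'+f_n''$ with $f_n''=f_n\chi_{I_n}$. The $f_n''$ are disjointly supported.
The function $\sum a_nf_n''$ is obtained from $\sum a_nf_n$ by averaging, on each
$I_n$, over the dyadic intervals of length $2^{-p_n}$. So its norm is at most
$\|\sum a_nf_n\|_Y$, and that of $\sum a_nf_n'$ is at most $2\|\sum a_nf_n\|_Y$. For
large $m$, any finitely many of the $f_n'$ are combinations of disjoint sets of Haar
functions of $[0,2^m]$. Thus $(f_n')$ and $(f_n'')$ are unconditional, and it
follows that $(f_n)$ is unconditional.

\medskip\noindent{\em Case 2: $X$ satisfies (H).}
Let $0<\vp<1$ and $J_m=(m-1,m]$. For each $m$, the restrictions of a tail of
$(f_n)$ to $J_m$ form a weakly null Haar block sequence in a copy of $X$. We choose
a subsequence $(x_j)$ recursively.

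Having chosen $x_j$, consider the finitely many $m$ for which $x_j$ is the first
chosen function that does not vanish on $J_m$. For each of these $m$ in turn, apply
Proposition \ref{P:K} on $J_m$. We take $x_j\chi_{J_m}$ as the first function, the
remaining candidates as the block sequence, and $2^{-m}\vp$ in place of $\vp$. This
gives a function $e_m$ and a smaller infinite set of candidates, from which all
later $x_i$ are taken. The conclusion of Proposition \ref{P:K} is preserved when
terms after the first are deleted. Put $e_m=0$ if all $x_j$ vanish on $J_m$.

Let $S=\sum a_jx_j$ and $S_A=\sum_{j\in A}a_jx_j$, and suppose that
$2\|S\|_Y<\|S_A\|_Y=1$. Then $\|a\|_\infty\le1$, so \eqref{E:K} holds on every $J_m$
with $e=e_m$. Let $\tilde e_m$ be a rearrangement of $e_m$ on $J_m$ for which
\[
\big(2|S|\chi_{J_m}+\tilde e_m\big)^*=2(S\chi_{J_m})^*+e_m .
\]
It exists because $S$ is a step function. Put $w=2|S|+\sum_m\tilde e_m$. By (F1),
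\[
\int_{J_m}(|S_A|-u)_+\le\int_{J_m}(w-u)_+\quad\text{for all $m$ and all }u>0 .
\]
We sum over $m$ and use (F1), which is also valid in $Y$. This gives
$1=\|S_A\|_Y\le\|w\|_Y\le2\|S\|_Y+\vp$. So $(x_j)$ is $2/(1-\vp)$-suppression
unconditional.

\medskip\noindent{\em Case 3: $X$ satisfies (b) and (c).}
We realize $Y$ on $\Omega\times(0,\infty)$ and keep the variables and algebras of
Section \ref{S:4}. List all pairs $(E,R)$ with $E\in\bigcup\cF_n$ and $R\in\N$ as a
sequence $(E_k,R_k)$ in which each pair occurs infinitely often, with $E_1=\Omega$,
$E_k\in\cF_{k-1}$ and $R_k\le k$. In place of \eqref{E:fn} put
\[
f_n=\sum_{k=1}^n(\chi_{E_k}\xi_{k,n})\otimes\chi_{(0,R_k]} .
\]
For $R\in\N$ we have $\|g\otimes\chi_{(0,R]}\|_Y\le R\|g\|_X$, and
$\sum_kk\|\xi_k\|_X<\infty$. So $(f_n)$ is bounded and weakly null as before, and
restriction to $\Omega\times(0,1]$ shows that it is seminormalized. The proof of
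\eqref{E:block} now gives
\[
\|y_{k,B}-(\chi_{E_k}g_{k,B})\otimes\chi_{(0,R_k]}\|_Y\le(kC_X+1)2^{-k},
\]
and these errors are still summable.

Fix $R$, and use in the proof of Lemma \ref{L:sign} only indices $k$ with $R_k=R$.
The error coming from $W-r$ is multiplied by at most $R$. Hence that lemma holds
with $(\chi_Er)\otimes\chi_{(0,R]}$ in place of $\chi_Er$. As in the proof of
Theorem \ref{T:neg}, every subsequence of $(f_n)$ has a block basis $2$-equivalent
to the Haar system of $[0,R]$ in $Y$. This is true for every $R\in\N$. Therefore
$(f_n)$ can have an unconditional subsequence only if the Haar systems of the
intervals $[0,2^m]$ are uniformly unconditional.

\medskip
The three cases together prove the theorem.
\end{proof}

\begin{thebibliography}{DOSZ}

\bibitem[Al]{Al} D.~J.~Aldous, {\em Limit theorems for subsequences of
arbitrarily-dependent sequences of random variables}, Z. Wahrsch. Verw. Gebiete
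{\bf 40} (1977), 59--82.

\bibitem[AF]{AF} D.~J.~Aldous and D.~H.~Fremlin, {\em Colacunary sequences in
$L$-spaces}, Studia Math. {\bf 71} (1982), 297--304.

\bibitem[Bu]{Bu} D.~L.~Burkholder, {\em Distribution function inequalities for
martingales}, Ann. Probab. {\bf 1} (1973), 19--42.

\bibitem[Da]{Da} B.~Davis, {\em On the integrability of the martingale square
function}, Israel J. Math. {\bf 8} (1970), 187--190.

\bibitem[DOSZ]{DOSZ} S.~J.~Dilworth, E.~Odell, Th.~Schlumprecht and A.~Zs\'ak,
{\em Partial unconditionality}, arXiv:math/0510609.

\bibitem[HZ]{HZ} J.~Huang and Y.~Zhu, {\em Martingale transforms and subsequence
estimates in noncommutative $L_p$-spaces}, arXiv:2610.18008.

\bibitem[JMS]{JMS} W.~B.~Johnson, B.~Maurey and G.~Schechtman, {\em Weakly null
sequences in $L_1$}, J. Amer. Math. Soc. {\bf 20} (2007), 25--36.

\bibitem[Ka]{Ka} O.~Kallenberg, {\em Probabilistic symmetries and invariance
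principles}, Springer, New York, 2005.

\bibitem[Le]{Le} D.~L\'epingle, {\em Une in\'egalit\'e de martingales}, S\'eminaire
de Probabilit\'es XII, Lecture Notes in Math. {\bf 649}, Springer, 1978, 134--137.

\bibitem[LT]{LT} J.~Lindenstrauss and L.~Tzafriri, {\em Classical Banach spaces II.
Function spaces}, Springer, Berlin, 1979.

\bibitem[LaT]{LaT} J.~Lopez-Abad and P.~Tradacete, {\em Bases of random
unconditional convergence in Banach spaces}, arXiv:1408.0478.

\bibitem[MR]{MR} B.~Maurey and H.~P.~Rosenthal, {\em Normalized weakly null sequence
with no unconditional subsequence}, Studia Math. {\bf 61} (1977), 77--98.

\bibitem[O]{O} E.~Odell, {\em On Schreier unconditional sequences}, Contemp. Math.
{\bf 144} (1993), 197--201.

\bibitem[OZ]{OZ} E.~Odell and B.~Zheng, {\em On the unconditional subsequence
property}, J. Funct. Anal. {\bf 258} (2010), 604--615.

\bibitem[RS]{RS} V.~A.~Rodin and E.~M.~Semyonov, {\em Rademacher series in symmetric
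spaces}, Anal. Math. {\bf 1} (1975), 207--222.

\bibitem[Sch]{Sch} Th.~Schlumprecht, {\em How many operators do there exist on a
Banach space?}, arXiv preprint, 2002.

\end{thebibliography}

\end{document}
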